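\documentclass[12pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\hR}{\widehat{\mathcal{R}}}

\title{Douady's magic formula for every hyperbolic component}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Douady's magic formula to all hyperbolic components $H$ of the Mandelbrot set. The formula is an explicit map, affine on each half of the boundary of $H$, which takes the angles of rays landing on $H$ to angles of rays landing on the real axis. Each irrational angle goes to the only real angle in the closure of its orbit. This removes all the hypotheses from a theorem of Epstein and Tiozzo, which turns out to cover a set of components of density zero. We also show that the two affine pieces cannot always be merged, even for components off the real axis.
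\end{abstract}

\maketitle

The \emph{Mandelbrot set} $\cM$ consists of the parameters $c \in \mathbb{C}$ for which the critical orbit of $z \mapsto z^2+c$ stays bounded. Much of its structure is encoded by the action of the doubling map $D(\theta) := 2\theta \bmod 1$ on the angles of its external rays. We write $\cR$ for the set of angles whose ray lands at a real parameter. For a binary word $W = w_1 \dots w_n$ and $x \in [0,1]$ we set
$$W \cdot x := \sum_{i=1}^n w_i 2^{-i} + 2^{-n} x,$$
and $W^\infty$ denotes the number whose expansion repeats $W$ forever.

Douady discovered that if the ray of angle $\theta$ lands on the main cardioid, then $\cR$ contains $10\cdot\theta$ when $\theta<1/2$, and $01 \cdot \theta$ when $\theta > 1/2$. This is his \emph{magic formula}; see \cite{Bl} for a proof.

Now let $H$ be a hyperbolic component of period $p$. The angles of its root are $A^\infty < B^\infty$ for two words $A$, $B$ of length $p$, and we let $\delta_H$ be the length of the longest common prefix of these words. For the main cardioid $A=0$ and $B=1$. The set $\Xi_H$ of angles of rays landing on $\partial H$ splits into an \emph{upper part} $\Xi_H^+$, with endpoints $A^\infty$ and $(AB)^\infty$, and a \emph{lower part} $\Xi_H^-$, with endpoints $(BA)^\infty$ and $B^\infty$.

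\begin{theorem}[Epstein--Tiozzo \cite{ET}] \label{T:ET}
Suppose that $H$ lies in the upper half plane, outside the $1/2$-limb, and belongs to a combinatorial vein in the sense of \cite{ET}. Then $D^{\delta_H}(BA\cdot\theta) \in \cR$ for all $\theta \in \Xi_H^+$.
\end{theorem}

In other words, for such components one obtains a real angle by placing a suitable suffix of $BA$ in front of $\theta$. Our main result is that a formula of this kind exists for all components, and for both parts of the boundary, once suffixes of $AB$ are allowed too.

\begin{theorem} \label{T:main}
Let $H$ be any hyperbolic component of $\cM$. Among the nonempty suffixes $W$ of $AB$ and of $BA$, there is exactly one, $W^+$, for which $W\cdot (AB)^\infty$ is nearest to $1/2$, and exactly one, $W^-$, for which $W \cdot (BA)^\infty$ is nearest to $1/2$. The map
$$\Phi_H(\theta) := \begin{cases} W^+ \cdot \theta & \textup{if } \theta \in \Xi_H^+,\\ W^-\cdot\theta & \textup{if } \theta \in \Xi_H^- \end{cases}$$
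sends $\Xi_H$ into $\cR$.
\end{theorem}

For the main cardioid we get $W^+ = 10$ and $W^- = 01$, which is Douady's formula. For the components of Theorem \ref{T:ET} we recover the formula stated there, and we find that it holds on the lower part as well, and also for veins in the $1/2$-limb (Proposition \ref{P:vein}). As a new example, take the component with root angles $77/255$ and $78/255$, which appears in \cite{ET} as a case where the vein hypothesis fails. Here $A = 01001101$, $B = 01001110$, and on the whole boundary
$$\Phi_H(\theta) = 01110\cdot\theta = \frac{7}{16}+\frac{\theta}{32}.$$

The map $\Phi_H$ has an intrinsic meaning, and it determines all the other words with the same property.

\begin{theorem} \label{T:canonical}
Let $H$ be any hyperbolic component.
\begin{enumerate}
\item If $\theta \in \Xi_H$ is irrational, then $\Phi_H(\theta)$ is the point nearest to $1/2$ in the closure of the orbit of $\theta$, and no other point of this closure belongs to $\cR$.
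\item A nonempty binary word $W$ satisfies $W \cdot \Xi_H^\pm \subseteq \cR$ if and only if, for both endpoints $\theta$ of $\Xi_H^\pm$, the point $W\cdot\theta$ is at least as near to $1/2$ as $\Phi_H(\theta)$ and as $W'\cdot\theta$ for every nonempty suffix $W'$ of $W$.
\end{enumerate}
\end{theorem}

Thus, among all formulas $\theta \mapsto W\cdot\theta$, ours produces the real parameters farthest from the tip $c=-2$. Next, we show that neither the two pieces nor the word $AB$ can be dispensed with, and we measure the range of Theorem \ref{T:ET}.

\begin{theorem} \label{T:sharp}
\begin{enumerate}
\item There is a component $H$ in the $1/3$-limb such that no single suffix of $AB$ or $BA$ sends all of $\Xi_H$ into $\cR$.
\item Consider the components of period $p$ in the upper half plane, and let $p \to \infty$. The proportion with $W^+=W^-$ tends to $1$. The proportion for which $\theta \mapsto D^n(BA\cdot\theta)$ sends $\Xi_H^+$ into $\cR$ for some $n \geq 0$ tends to $1/2$. The proportion for which this happens with $n=\delta_H$ tends to $0$.
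\end{enumerate}
\end{theorem}

The proof of Theorem \ref{T:main} has two parts. In Section \ref{S:comb} we find two candidate formulas, one on each side of $1/2$, and show that whichever is nearer to $1/2$ gives a real angle. The main point is that the choice cannot change within $\Xi_H^+$ or within $\Xi_H^-$. In Section \ref{S:renorm} we determine the renormalizations of the resulting angles, and deduce that their rays land. Theorem \ref{T:sharp} is proved in Section \ref{S:sharp}. Finally, Section \ref{S:small} gives a formula on the real vein of every small Mandelbrot set off the real axis.

Bl\'e and Cabrera \cite{BC} showed that $\theta \mapsto BA\cdot\theta$ on $\Xi_H^+$ and $\theta\mapsto AB\cdot\theta$ on $\Xi_H^-$ take values in the tuned copy of the real axis. The idea of following their map by an iterate of $D$, and that of using Yoccoz's theorem for landing, are due to Epstein and Tiozzo. They also pointed out the relevance of the distance from an orbit to $1/2$ \cite[Remark 4]{ET}. In addition, \cite[Proposition 22]{ET} shows that for $p>1$ the word $01^{2p-1}$ turns every angle of the small Mandelbrot set of $H$ into a real angle. That word depends only on the period, and works because its run of equal digits is longer than any run in $\theta$. So the issue here is not the existence of some affine map, but of one which, like Douady's, comes from the orbit of $\theta$ itself. Our proof uses neither veins nor Hubbard trees.

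\section{Combinatorics of external rays} \label{S:comb}

\subsection{Real angles}

We represent angles by points of $[0,1]$, and put $d(x) := |x-1/2|$. The \emph{complement} $\overline{W}$ of a word or sequence is obtained by exchanging $0$ and $1$, so that $1 - W\cdot x = \overline{W}\cdot(1-x)$. If $W$ is nonempty, then $x\mapsto d(W\cdot x)$ is affine on $[0,1]$.

An angle is \emph{real} if the impression of its ray meets the real axis. The set $\hR$ of real angles contains $\cR$, and has the following description.

\begin{lemma}[\cite{Do2}, {\cite[Theorem 3.7]{Za}}] \label{L:real}
An angle $\theta$ is real if and only if $d(D^n(\theta)) \geq d(\theta)$ for all $n \geq 0$.
\end{lemma}

\subsection{Tuning and the boundary of a component} \label{S:tuning}

Fix a component $H$ of period $p$, and set
$$a := A^\infty, \qquad b := B^\infty, \qquad I := [a,b], \qquad \lambda := b-a.$$
Let $\Sigma := \{0,1\}^{\mathbb{N}}$, with the lexicographic order and the shift $\sigma$. The \emph{tuning map} $\tau = \tau_H : \Sigma \to I$ substitutes $A$ for $0$ and $B$ for $1$, and reads the result as a binary expansion. It is continuous and nondecreasing, and $D^p\circ\tau = \tau\circ\sigma$. Since $A\cdot x = a+2^{-p}(x-a)$ and $B\cdot x = b+2^{-p}(x-b)$, we have
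\begin{equation} \label{E:reflect}
a+b-A\cdot x = B\cdot(a+b-x), \qquad \tau(\overline{s}) = a+b-\tau(s).
\end{equation}

Let $\Xi\subseteq\Sigma$ be the set of expansions of the angles of rays landing on the main cardioid, including both $0^\infty$ and $1^\infty$. We use the following standard facts; see \cite{BS}.
\begin{itemize}
\item Every $\eta\in\Xi$ satisfies $0\eta \leq \sigma^n(\eta) \leq 1\eta$ for all $n\geq0$.
\item The elements of $\Xi$ beginning with $0$ range from $0^\infty$ to $(01)^\infty$, those beginning with $1$ range from $(10)^\infty$ to $1^\infty$, and the irrational ones are dense in $\Xi$.
\item If $\eta \in \Xi$ is irrational, its orbit closure $S_\eta$ is a Sturmian shift. It is minimal for every power of $\sigma$, and contains $0\eta$ and $1\eta$.
\end{itemize}
In the last case $S_\eta$ also contains $10\eta$ and $01\eta$. Indeed, each of its points has a preimage in $S_\eta$, and $00\eta$, $11\eta$ are excluded by the first fact.

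By Douady's tuning algorithm \cite{Do1}, we have $\Xi_H = \tau(\Xi)$; the sequences beginning with $0$ give $\Xi_H^+$ and the others give $\Xi_H^-$. For irrational $\theta = \tau(\eta)\in\Xi_H$, the closure of the orbit of $\theta$ is therefore
$$X_\theta := \bigcup_{0\leq j<p} D^j(\tau(S_\eta)).$$
This set is minimal for $D$, and it contains $AB\cdot\theta$ and $BA\cdot\theta$.

We call $H$ \emph{real} if it meets the real axis; then $B = \overline{A}$ and $a+b=1$. Otherwise $I\cap(1-I)=\emptyset$, because the closed wakes of two distinct components are disjoint or strictly nested \cite[Corollary 1.3]{Mi}.

\subsection{Sides}

Write $a_j := D^j(a)$ and $b_j := D^j(b)$. We need three properties of these cycles, which come from Milnor's theory of orbit portraits.

\begin{lemma} \label{L:portrait}
Suppose $p\geq2$.
\begin{enumerate}
\item The angles $a$, $b$ have exact period $p$, and no $a_j$ or $b_j$ lies in $(a,b)$.
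\item We have $|a_j-b_j|\geq\lambda$ for all $j$.
\item For $1\leq j\leq p$, the $j$-th digits of $A$ and $B$ differ if and only if one of $a_j$, $b_j$ is at most $a$ and the other is at least $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
The arc $(a,b)$ is the characteristic arc of an orbit portrait, and $a_j \neq b_j$ belong to the same set of this portrait. By \cite[Lemma 2.6]{Mi} and its proof, $(a,b)$ is the shortest complementary arc and contains no angle of the portrait, which gives (1) and (2). That proof also shows that each set of the portrait lies in one of the two arcs which form the complement of $D^{-1}((a,b))$. One of these arcs is $[0\cdot b, 1\cdot a]$. For a digit $\epsilon$ and $x\notin(a,b)$, it contains $\epsilon\cdot x$ exactly when $\epsilon=0$ and $x\geq b$, or $\epsilon=1$ and $x\leq a$. Applying this to $a_{j-1}$ and $b_{j-1}$ gives (3).
\end{proof}

Taking $j=p$, we see that the last digits of $A$ and $B$ differ; this is true for $p=1$ as well.

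\begin{definition}
For $E\in\{A,B\}$ and $1\leq i\leq p$, let $E^{(i)}$ be the suffix of $E$ of length $i$. The intervals $A^{(i)}\cdot I$ and $B^{(i)}\cdot I$ are the two \emph{sides} of index $i$.
\end{definition}

The left endpoint of $A^{(i)}\cdot I$ is $a_{p-i}$, and the right endpoint of $B^{(i)}\cdot I$ is $b_{p-i}$. Each side lies in $[0,1/2]$ or in $[1/2,1]$.

\begin{lemma} \label{L:sides}
\begin{enumerate}
\item The $2p$ sides have pairwise disjoint interiors, and those of index $i<p$ do not meet $(a,b)$.
\item For $i<p$, the distance between the two sides of index $i$ is at least $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $p=1$ the sides are $[0,1/2]$ and $[1/2,1]$, so let $p \geq 2$.

(1) Suppose that $J = E^{(i)}\cdot I$ meets $(a,b)$, with $i<p$. The map $D^i$ sends the interior of $J$ into $(a,b)$, so by Lemma \ref{L:portrait}(1) this interior contains neither $a$ nor $b$. Hence $J\subseteq I$. If $E=A$, then $a_{p-i}\in[a,b)$, so $a_{p-i}=a$; if $E=B$, then likewise $b_{p-i}=b$. Both contradict the fact that the period is $p$.

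If two sides of indices $i<j$ have a common interior point, then applying $D^i$ we find that a side of index $j-i$ meets $(a,b)$, which we have just excluded. The two sides of index $i$ have disjoint interiors because $A^{(i)}\neq B^{(i)}$.

(2) Let $j := p-i$. If $b_j<a_j$, the distance is $a_j-b_j\geq\lambda$. If $a_j \leq a$ and $b_j \geq b$, then by (1) the interval $I$ lies between the two sides. In the remaining case $a_j<b_j$ and the $j$-th digits of $A$ and $B$ agree, by Lemma \ref{L:portrait}(3). Then $b_j-a_j = 2(b_{j-1}-a_{j-1})\geq2\lambda$, while each of the two sides has length at most $\lambda/2$.
\end{proof}

\subsection{The closest approach to $1/2$}

Let $J_r$ be the leftmost side in $[1/2,1]$, and $J_\ell$ the rightmost side in $[0,1/2]$. We define a suffix $V$ of $BA$ and a suffix $U$ of $AB$ by
$$V := \begin{cases} A^{(i)} & \text{if } J_r = A^{(i)}\cdot I,\\ B^{(i)}A & \text{if } J_r = B^{(i)}\cdot I,\end{cases}
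\qquad
U := \begin{cases} B^{(i)} & \text{if } J_\ell = B^{(i)}\cdot I,\\ A^{(i)}B & \text{if } J_\ell = A^{(i)}\cdot I.\end{cases}$$
Let $x\in(a,b)$, so that $A\cdot x<x<B\cdot x$. By Lemma \ref{L:sides}(1), among the suffixes $W$ of $AB$ and $BA$ beginning with $1$, the word $V$ is the only one which minimizes $d(W\cdot x)$. The same holds for $U$ among those beginning with $0$.

The combinatorial part of the main theorem is the following.

\begin{proposition} \label{P:comb}
The words $W^\pm$ are well defined and belong to $\{U,V\}$. For every $\theta\in\Xi_H$, the angle $\Phi_H(\theta)$ is real, and $d(D^n(\theta))\geq d(\Phi_H(\theta))$ for all $n\geq0$. If $\theta$ is irrational, then $\Phi_H(\theta)$ is the only point of $X_\theta$ nearest to $1/2$, and the only real angle in $X_\theta$.
\end{proposition}

We prove it by means of two lemmas. The first one transports kneading inequalities through the tuning map.

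\begin{lemma} \label{L:hole}
Let $u,v,t\in\Sigma$ satisfy $0v\leq\sigma^n(t)\leq1u$ for all $n\geq0$. Then the orbit of $\tau(t)$ avoids the open interval $(U\cdot\tau(u),\,V\cdot\tau(v))$.

If the hypothesis holds for both $t=10v$ and $t=01u$, then whichever endpoint of this interval is nearer to $1/2$ is a real angle (both, in case of a tie).
\end{lemma}

\begin{proof}
A point of the orbit has the form $z = E^{(i)}\cdot\tau(s)$, where $\sigma^n(t)=\epsilon s$ for some $n$, and $E=A$ or $B$ according as $\epsilon=0$ or $1$. Suppose that the side $E^{(i)}\cdot I$ lies in $[1/2,1]$; we show that $z\geq V\cdot\tau(v)$. This is clear if the side is not $J_r$, since $V\cdot\tau(v)\in J_r$. If the side is $J_r$ and $E=A$, then $0s\geq0v$, so $z\geq A^{(i)}\cdot\tau(v)$. If the side is $J_r$ and $E=B$, then $s=\sigma^{n+1}(t)\geq0v$, so $z\geq B^{(i)}A\cdot\tau(v)$. In the same way, $z\leq U\cdot\tau(u)$ when the side lies in $[0,1/2]$.

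Now $V\cdot\tau(v)$ is an iterate of $\tau(10v)=BA\cdot\tau(v)$, and $U\cdot\tau(u)$ is an iterate of $\tau(01u)$. So the orbits of both endpoints avoid the interval, and the last claim follows from Lemma \ref{L:real}.
\end{proof}

The second lemma rules out ties. The case $x'=a+b-x$ will only be needed in Section \ref{S:small}.

\begin{lemma} \label{L:tie}
Suppose that $H$ is not real. Let $x\in A\cdot I\cup B\cdot I$, and let $x'$ be either $x$ or $a+b-x$. If $d(V\cdot x)=d(U\cdot x')$, then $x=a$ or $x=b$.
\end{lemma}

\begin{proof}
By \eqref{E:reflect}, we can write $x=F\cdot y$ and $x'=F'\cdot y'$, with $F,F'\in\{A,B\}$ and $y,y'\in I$, in such a way that
$$\rho := |x-y| = |x'-y'|.$$
Note that $\rho=(1-2^{-p})|y-F^\infty|<\lambda$. It suffices to prove that $\rho=0$.

The hypothesis says that $V\cdot x=\overline{U}\cdot(1-x')$. Since $x,x'\in(0,1)$, one of the words $V$, $\overline{U}$ is a prefix of the other. Cancelling it, we get
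$$1-x'=w\cdot x \qquad\text{or}\qquad 1-x=w\cdot x',$$
where $w$ is a suffix of $BA$ or $AB$ of length $k<2p$. The two cases are symmetric, so we assume the first. We have $k\neq0$ and $k\neq p$, because $I\cap(1-I)=\emptyset$. We now apply $D^p$ to the identity; its left-hand side becomes $1-y'$.

\medskip
\textbf{Case 1.} Suppose $k<p$, so that $w=E^{(k)}$ with $E\in\{A,B\}$. Then
$$1-x'=E^{(k)}\cdot x, \qquad 1-y'=F^{(k)}\cdot y.$$
These two points are at distance $\rho<\lambda$, so $E=F$ by Lemma \ref{L:sides}(2). Subtracting the two identities gives $\rho=2^{-k}\rho$, hence $\rho=0$.

\medskip
\textbf{Case 2.} Suppose $k=p+i$ with $1\leq i<p$, so that $w=E^{(i)}G$ with $\{E,G\}=\{A,B\}$. Then
$$1-x'=E^{(i)}\cdot(G\cdot x), \qquad 1-y'=G^{(i)}\cdot x.$$
These points lie in the two different sides of index $i$ and are at distance $\rho<\lambda$. This contradicts Lemma \ref{L:sides}(2).
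\end{proof}

\begin{proof}[Proof of Proposition \ref{P:comb}]
Consider the affine function
$$h(x) := d(V\cdot x)-d(U\cdot x).$$
We claim that it has no zero in $(a,(AB)^\infty]$ or in $[(BA)^\infty,b)$. If $H$ is not real, this is Lemma \ref{L:tie}, since these intervals lie in $A\cdot I$ and $B\cdot I$. If $H$ is real, then $1/2\in(a,b)$, so $J_\ell=A\cdot I$ and $J_r=B\cdot I$ by Lemma \ref{L:sides}(1). Hence $U=AB$ and $V=\overline{U}$. The only zero of $h$ is then $1/2$, which lies strictly between $(AB)^\infty$ and $(BA)^\infty$.

So $h$ has constant sign on each of the two intervals. It follows that $W^\pm$ are well defined, that they belong to $\{U,V\}$, and that
$$d(\Phi_H(\theta))=\min\{d(U\cdot\theta),\,d(V\cdot\theta)\} \qquad\text{for all }\theta\in\Xi_H.$$

Let $\theta=\tau(\eta)$ with $\eta\in\Xi$. Since $0\eta\leq\eta\leq1\eta$, the sequences $10\eta$ and $01\eta$ lie between $0\eta$ and $1\eta$, and so do all their shifts. Thus Lemma \ref{L:hole} applies with $u=v=\eta$. It shows that $\Phi_H(\theta)$ is real, and that the orbit of $\theta$ avoids $(U\cdot\theta,V\cdot\theta)$.

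If $\theta$ is irrational, then $X_\theta$ avoids this interval and contains both its endpoints, and $h(\theta)\neq0$. Hence $\Phi_H(\theta)$ is the only point of $X_\theta$ nearest to $1/2$. Finally, the orbit of any $z\in X_\theta$ is dense in $X_\theta$. If $z$ is real, it must therefore be a point of $X_\theta$ nearest to $1/2$, by Lemma \ref{L:real}.
\end{proof}

\begin{corollary} \label{C:unique}
Let $G$ be $AB$ or $BA$, and let $n\geq0$. If $D^n(G\cdot\theta)$ is real for some irrational $\theta\in\Xi_H^\pm$, then $n<2p$ and $W^\pm$ is the suffix of $G$ of length $2p-n$.
\end{corollary}

\begin{proof}
The angle $D^n(G\cdot\theta)$ lies in $X_\theta$, so it equals $W^\pm\cdot\theta$. Applying $D^{2p}$, we get $D^n(\theta)=D^{2p-|W^\pm|}(\theta)$. As $\theta$ is irrational, $n=2p-|W^\pm|$, and the claim follows.
\end{proof}

\section{Renormalization and landing} \label{S:renorm}

It remains to pass from $\hR$ to $\cR$. For a component $Z$ of period $q>1$, let $\cM_Z$ be its small Mandelbrot set, and let $A_Z$, $B_Z$, $I_Z$ be its words and its interval. An angle is \emph{tuned by $Z$} if it lies in $\tau_Z(\Sigma)$.

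\begin{proposition} \label{P:renorm}
Let $\theta\in\Xi_H$ be irrational, and let $Z$ be a component of period $q>1$.
\begin{enumerate}
\item If $W\cdot\theta$ is tuned by $Z$ for some word $W$, then $q$ divides $p$ and $H\subseteq\cM_Z$.
\item If $Z$ is real and $H\subseteq\cM_Z$, then $\Phi_H(\theta)$ is tuned by $Z$.
\end{enumerate}
\end{proposition}

So the renormalizations of $\Phi_H(\theta)$ correspond exactly to the real small Mandelbrot sets which contain $H$. For $H$ outside the $1/2$-limb there are none, as was shown by a different method in \cite[Proposition 14]{ET}.

\subsection{A landing criterion}

The following is a standard consequence of Yoccoz's theorem.

\begin{lemma} \label{L:landing}
A real angle which is rational, or is tuned by only finitely many real components, belongs to $\cR$.
\end{lemma}

\begin{proof}
Let $c$ be a real point in the impression of the ray. The impression of a rational ray is a single point (see \cite[\S3]{Za}). The same is true of any impression containing a parameter which is not infinitely renormalizable. Indeed, such a parameter has trivial fiber by Yoccoz's theorem (\cite{Hu}, \cite[Theorem 5.4]{Sc2}), and an impression lies in a single fiber \cite[\S3]{Sc1}. In these cases the ray lands at $c$.

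Otherwise, $c$ is infinitely renormalizable. Thus it lies in $\cM_Z$ for infinitely many $Z$, which are real because $c$ is. A ray whose angle is not tuned by $Z$ is cut off from $\cM_Z$ by two rational rays landing at the root or at a Misiurewicz point of $\cM_Z$ (see \cite{Do1}, \cite[\S8]{Mi}). Its impression cannot contain $c$. So our angle is tuned by all these $Z$, contrary to the hypothesis.
\end{proof}

\subsection{Proof of Proposition \ref{P:renorm}}

Let $Y$ be the union of the sets $E^{(i)}\cdot\tau_Z(\Sigma)$, for $E\in\{A_Z,B_Z\}$ and $1\leq i\leq q$. It is closed and forward invariant.

(1) We have $X_\theta\subseteq Y$, because $\theta$ is an iterate of $W\cdot\theta$. The set $X_\theta$ contains $A\cdot\theta$ and $B\cdot\theta$. As the last digits of $A$ and $B$ differ, it also contains $0\cdot\theta$ and $1\cdot\theta$. So we can write
$$0\cdot\theta=E^{(i)}\cdot\tau_Z(s), \qquad 1\cdot\theta=F^{(j)}\cdot\tau_Z(s'),$$
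with $E,F\in\{A_Z,B_Z\}$. If $i,j>1$, then the irrational number $\theta$ is interior to both $E^{(i-1)}\cdot I_Z$ and $F^{(j-1)}\cdot I_Z$. By Lemma \ref{L:sides}(1) this forces $i=j$ and $E=F$, which is absurd since $E^{(i)}$ begins with $0$ and $F^{(j)}$ with $1$. Hence $i=1$ or $j=1$, and $\theta$ is tuned by $Z$.

In particular $\theta$ is interior to $I_Z$, and by Lemma \ref{L:sides}(1) its orbit can return to the interior of $I_Z$ only at times divisible by $q$. Write $\theta=\tau_H(\eta)$. Since $S_\eta$ is minimal for $\sigma^q$, there is $n\equiv1 \bmod q$ with $\sigma^n(\eta)$ so close to $\eta$ that $D^{np}(\theta)$ is interior to $I_Z$. So $q$ divides $np$, and hence $p$. Both digits occur in $\eta$, so $A$ and $B$ are concatenations of $A_Z$ and $B_Z$. By the tuning algorithm, $H\subseteq\cM_Z$.

(2) Now $\theta$ is tuned by $Z$, so $\Phi_H(\theta)\in X_\theta\subseteq Y$. The interval $I_Z$ is symmetric about $1/2$, and $d(\Phi_H(\theta))\leq d(\theta)$, so $\Phi_H(\theta)$ is interior to $I_Z$. By Lemma \ref{L:sides}(1), the points of $Y$ interior to $I_Z$ are tuned by $Z$. \qed

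\subsection{Proof of the magic formula}

\begin{proof}[Proof of Theorems \ref{T:main} and \ref{T:canonical}]
By Proposition \ref{P:renorm}(1) and Lemma \ref{L:landing}, every real angle of the form $W\cdot\theta$ with $\theta\in\Xi_H$ belongs to $\cR$. Together with Proposition \ref{P:comb}, this proves Theorem \ref{T:main} and Theorem \ref{T:canonical}(1).

For Theorem \ref{T:canonical}(2), consider the inequalities
\begin{equation} \label{E:words}
d(W\cdot\theta)\leq d(W^\pm\cdot\theta), \qquad d(W\cdot\theta)\leq d(W'\cdot\theta),
\end{equation}
where $W'$ runs over the nonempty suffixes of $W$. If $\theta\in\Xi_H^\pm$ is irrational and $W\cdot\theta$ is real, they follow from Lemma \ref{L:real}, since $W^\pm\cdot\theta\in X_\theta$. So if $W\cdot\Xi_H^\pm\subseteq\cR$, they hold at the endpoints of $\Xi_H^\pm$ by density. Conversely, all terms in \eqref{E:words} are affine in $\theta$, so if the inequalities hold at the endpoints, they hold on $\Xi_H^\pm$. The iterates of $W\cdot\theta$ are the points $W'\cdot\theta$ and $D^n(\theta)$. Hence $W\cdot\theta$ is real by Proposition \ref{P:comb} and Lemma \ref{L:real}, and so it lies in $\cR$.
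\end{proof}

\section{Sharpness} \label{S:sharp}

In this section $H$ lies in the upper half plane, that is $b<1/2$, and we write $\delta := \delta_H$.

\subsection{Components on veins}

If $H$ belongs to a combinatorial vein, then no $a_j$ or $b_j$ lies in $(a_\delta,b_\delta)$. This is shown in the proof of \cite[Proposition 8]{ET}, in a step which does not depend on the limb. The next statement thus extends Theorem \ref{T:ET}, with the same formula, to the lower part and to the $1/2$-limb.

\begin{proposition} \label{P:vein}
If no $a_j$ or $b_j$ lies in $(a_\delta,b_\delta)$, then $\Phi_H(\theta)=D^\delta(BA\cdot\theta)$ for all $\theta\in\Xi_H$.
\end{proposition}

\begin{proof}
Let $i := p-\delta$. We have $a_\delta<1/2<b_\delta$, and each side contains some $a_j$ or $b_j$. Hence $J_\ell=A^{(i)}\cdot I$ and $J_r=B^{(i)}\cdot I$, so $U=A^{(i)}B$ and $V=B^{(i)}A$. We must show that $d(V\cdot x)<d(U\cdot x)$ on $I$, that is, $U\cdot x+V\cdot x<1$.

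If $A^{(i)}$ is the complement of $B^{(i)}$, then $U\cdot x+V\cdot x-1=2^{-i}(A\cdot x+B\cdot x-1)$, which is negative because $b<1/2$. Otherwise, let $j>\delta$ be the first position at which $A$ and $B$ agree again. They differ at position $j-1$, so by Lemma \ref{L:portrait}(3) one of $a_{j-1}$, $b_{j-1}$ is at most $a<1/2$. Thus the common $j$-th digit is $0$. It follows that $A^{(i)}$ precedes the complement of $B^{(i)}$ lexicographically, whence $U\cdot x<1-V\cdot x$.
\end{proof}

\subsection{Two examples}

For $a=77/255$ and $b=78/255$, the numerators in the two cycles are
$$77,154,53,106,212,169,83,166 \quad\text{and}\quad 78,156,57,114,228,201,147,39.$$
The points nearest to $1/2$ on the left and on the right are $b_3=114/255$ and $b_6=147/255$. So $J_\ell=B^{(5)}\cdot I$ and $J_r=B^{(2)}\cdot I$, and all of $J_\ell$ is nearer to $1/2$ than $J_r$. Hence $W^+=W^-=01110$, as stated in the introduction. This is not a suffix of $BA$, so by Corollary \ref{C:unique} no formula $D^n(BA\cdot\theta)$ works for this component.

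\begin{proof}[Proof of Theorem \ref{T:sharp}(1)]
Let $N := 2^{15}-1$ and
$$A := 001110110010100, \qquad B := 001111000100011.$$
The pairs $(Na_j,Nb_j)$ for $j=0,\dots,14$, read along the rows, are
$$\begin{array}{lll}
(7572,7715), & (15144,15430), & (30288,30860),\\
(27809,28953), & (22851,25139), & (12935,17511),\\
(25870,2255), & (18973,4510), & (5179,9020),\\
(10358,18040), & (20716,3313), & (8665,6626),\\
(17330,13252), & (1893,26504), & (3786,20241).
\end{array}$$
When these thirty numbers are sorted, their indices $j$ appear in the order
\begin{gather*}
13,6,10,14,7,8,11,0,0,11,8,9,5,12,1,\\
1,12,5,9,7,14,10,4,4,6,13,3,3,2,2.
\end{gather*}
So the fifteen pairs are unlinked, and they form a formal orbit portrait whose shortest complementary arc is $(a,b)$. By \cite[Theorems 2.4 and 1.2]{Mi}, $a$ and $b$ are the root angles of a component $H$ of period $15$. It lies in the $1/3$-limb since $1/7<a<b<2/7$.

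The points of the cycles nearest to $1/2$ are $b_1$ on the left and $a_{12}$ on the right. Hence $U=B^{(14)}$ and $V=A^{(3)}=100$, and for $x\in I$
$$N\,d(V\cdot x)=946.5+2^{-3}N(x-a), \qquad N\,d(U\cdot x)=953.5+2^{-14}N(b-x).$$
We have $N\lambda=143$, so the second quantity lies between $953$ and $954$. The first is less than $947$ on $A\cdot I$ and greater than $964$ on $B\cdot I$. Therefore $W^+=V$ and $W^-=U$. By Corollary \ref{C:unique}, no single suffix works on both parts.
\end{proof}

\subsection{Typical components}

Let $p$ be large, and set
$$L := \lceil3\log_2p\rceil, \qquad k := \lfloor\tfrac1{10}\log_2p\rfloor, \qquad m := \lfloor\sqrt p\rfloor.$$
By the \emph{block} of a number we mean its first $L$ binary digits.

\begin{definition}
A word $E$ of length $p$ is \emph{typical} if:
\begin{itemize}
\item[(a)] the blocks of the points $D^j(E^\infty)$, $0\leq j<p$, together with their complements, are $2p$ distinct words;
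\item[(b)] neither $0^k$ nor $1^k$ occurs in the first $L$ digits of $E$;
\item[(c)] both $1^{k+1}0^{2k}$ and its complement occur in the last $m$ digits of $E$;
\item[(d)] the index $j<p$ which minimizes $d(D^j(E^\infty))$, unique by \textup{(a)}, satisfies $1\leq j\leq p-m-L$.
\end{itemize}
\end{definition}

A uniformly random word is typical with probability tending to $1$. Indeed, two given blocks are equal with probability $2^{-L}$, and complementary with the same probability, so (a) fails with probability at most $p^22^{-L}$. Condition (b) fails with probability at most $2L2^{-k}$. For (c), the last $m$ digits contain $\lfloor m/(3k+1)\rfloor$ disjoint windows, each showing a given pattern of length $3k+1$ with probability at least $p^{-3/10}/2$. Given (a), the index in (d) is uniformly distributed, by invariance under cyclic rotation.

Each word of exact period $p$ belongs to exactly one component of period $p$, which is not real if (d) holds. So all but $o(2^p)$ components of period $p$ are not real and have both words typical.

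\begin{lemma} \label{L:prefix}
If $H$ is in the upper half plane and $A$, $B$ are typical, then $\delta\geq p-m$.
\end{lemma}

\begin{proof}
Write $\alpha_j$, $\beta_j$ for the digits of $A$, $B$; we use Lemma \ref{L:portrait}(3) throughout. By (b), a number beginning with $0^k$ is less than $a$, and one beginning with $01^k$ is greater than $b$. By (c), there is $n>p-m+k$ with
$$\alpha_{n-k}=\dots=\alpha_n=1, \qquad \alpha_{n+1}=\dots=\alpha_{n+2k}=0.$$
Thus $a_j<a$ for $n\leq j\leq n+k$. Let $n<j\leq n+k$. If $b_j\leq a$, then $\beta_j=0$ and $b_{j-1}\leq a$. If $b_j\geq b$, then $\beta_j=1$ and $b_{j-1}\geq b$. So either $b_n\leq a$, or $b_n$ begins with $1^k$. Accordingly $b_{n-1}$ begins with $1$ or with $01^k$, and in both cases $b_{n-1}>b$. Also $a_{n-1}>1/2>b$, so $\beta_{n-1}=\alpha_{n-1}=1$. Repeating this last step, we get $\beta_j=\alpha_j=1$ for $n-k\leq j<n$.

Suppose that $A$ and $B$ differ at some position before $n-k$, and let $i$ be the last such position. Then $a_i$ and $b_i$ both begin with the word $G := \alpha_{i+1}\dots\alpha_{n-1}$. So does $a$, which lies between them. As $G$ ends in $1^k$, (b) gives $|G|>L$. Hence $a$ and $a_i$ have the same block, against (a). Therefore $\delta\geq n-1\geq p-m$.
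\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sharp}(2)]
Let $H$ be as in Lemma \ref{L:prefix}. Since $\delta\geq L$, all points of a side have the same block, namely that of its periodic endpoint. If $j\leq p-m-L$, then $a_j$ and $b_j$ have the same block. By (a) and (d), it follows that the minimizing index $j$ is the same for $A$ and for $B$. It also follows that the two sides of index $p-j$ lie on the same side of $1/2$, and that all their points are nearer to $1/2$ than any point of any other side. Hence
$$W^+=W^-=V \ \text{ if } a_j>1/2, \qquad W^+=W^-=U \ \text{ if } a_j<1/2,$$
and this word has length $p-j$ or $2p-j$. This proves the first claim. As $j<\delta<p$, the length is not $2p-\delta$, and the third claim follows from Corollary \ref{C:unique}.

The word $U$ is not a suffix of $BA$, because the last digits of $A$ and $B$ differ. So by Theorem \ref{T:main} and Corollary \ref{C:unique}, some formula $D^n(BA\cdot\theta)$ works on $\Xi_H^+$ if and only if $a_j>1/2$. For a random word $E$, consider the event that the cycle of $E^\infty$ has a unique point nearest to $1/2$, and that this point is greater than $1/2$. Its probability tends to $1/2$, by symmetry under taking complements. The event is invariant under cyclic rotation, and the frequency of $0$ in $E$ tends to $1/2$ in probability. Averaging over rotations, we see that the probability of the event, given that $E$ begins with $0$, also tends to $1/2$. This proves the second claim.
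\end{proof}

\section{A formula for small real veins} \label{S:small}

Our last result replaces $\Xi_H$ by a much larger set. Let $t$ be a real angle with $1/2\leq t<2/3$. Since $D^2(t)=4t-2<t$, Lemma \ref{L:real} gives $D^2(t)\leq1-t$. So $t$ has an expansion $10v$ in which $v$ begins with $0$. The angles
$$\theta_t^+ := \tau(10v), \qquad \theta_t^- := \tau(01\overline{v})$$
are the tuned images of $t$ and $1-t$. These pairs make up the real vein of $\cM_H$, except for the roots of $H$ and of its period doubling. For $p>1$ the angles form a set of Hausdorff dimension $1/p$ \cite[Theorem 1.3]{Za}.

\begin{proposition} \label{P:small}
Let $H$ be any component which is not real. Then either $D^{2p-|V|}(\theta_t^+)\in\cR$ for all such $t$, or $D^{2p-|U|}(\theta_t^-)\in\cR$ for all such $t$.
\end{proposition}

This is an analogue of \cite[Proposition 8]{ET} with no vein hypothesis. It includes landing, even when $t$ is infinitely renormalizable.

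\begin{proof}
We first check that all shifts of $10v$ and $01\overline{v}$ lie between $0v$ and $1\overline{v}$. For $t=1/2$ there is nothing to prove. For $t>1/2$, the arc $(-D(t),D(t))$ around $0$ does not contain $t$, and its preimage consists of $(1-t,t)$ and a subarc of itself. By Lemma \ref{L:real} the orbit of $t$ never enters this arc, and by symmetry neither does that of $1-t$.

So Lemma \ref{L:hole} applies with $u=\overline{v}$. Put $x := \tau(v)\in A\cdot I$. By \eqref{E:reflect}, the two angles in the statement are $V\cdot x$ and $U\cdot(a+b-x)$. By Lemma \ref{L:tie}, the affine function
$$x\mapsto d(V\cdot x)-d(U\cdot(a+b-x))$$
has no zero in $A\cdot I\setminus\{a\}$. Hence the same one of the two angles, call it $s$, is nearer to $1/2$ for all $t$, and strictly so when $t \neq 1/2$. By Lemma \ref{L:hole}, $s$ is real.

If $t$ is rational, then so is $s$, and $s\in\cR$ by Lemma \ref{L:landing}. If $t$ is irrational, then $1-s$ lies in the open interval of Lemma \ref{L:hole}, so it is at a positive distance from the orbit of $s$. Suppose that $s$ is tuned by a real component $Z$ of period $q$. Being irrational, $s$ contains both $A_Z$ and $B_Z=\overline{A_Z}$ in its expansion, so some iterate of $s$ is within $2^{-q}$ of $1-s$. This bounds $q$, and Lemma \ref{L:landing} gives $s\in\cR$.
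\end{proof}

\end{document}
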